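\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\An}{\mathbb{A}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Compositions into Powers of $b$]{Compositions into Powers of $b$: \\
  Uniform Asymptotics and an Exact Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{compositions, powers of $2$, infinite transfer matrices, total positivity, exact formulae}

\begin{abstract}
  We consider the maximum number of ways in which an integer with $b$-ary sum of
  digits $s$ can be written as an ordered sum of $n$ powers of $b$. Krenn and
  Wagner found its asymptotic behaviour for fixed $s$. For every base $b\geq2$,
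  we show that their main term is valid for all $s$ and $n$ at once, with an
  explicit error bound whose exponential rate is best possible.

  We also show that the generating function has infinitely many poles, so that
  the counting sequences are not P-recursive. For all sufficiently large bases,
  the contributions of these poles add up to an exact convergent formula.
\end{abstract}

\maketitle

\section{Introduction}

The $b$-ary expansion is the shortest way to write a positive integer as a sum
of powers of $b$. If longer sums are allowed and the order of the summands
matters, we speak of \emph{compositions} into powers of $b$. Fix an integer
$b\geq2$ and put $\beta=b-1$. Let $\W_b(s,n)$ be the maximum, over all positive
integers $\ell$ with $b$-ary sum of digits $s$, of the number of solutions of
\begin{equation*}
  b^{a_1}+b^{a_2}+\dots+b^{a_n}=\ell
\end{equation*}
in nonnegative integers. This number vanishes unless
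\begin{equation*}
  n=\beta m+s
\end{equation*}
for an integer $m\geq0$, and $m$ has this meaning throughout. In particular,
$\W_b(1,n)$ counts the solutions of $b^{-k_1}+\dots+b^{-k_n}=1$. For $b=2$, these
are the numbers $1,1,3,13,75,525,\dots$

Lehr, Shallit and Tromp~\cite{LST} gave an exponential upper bound for
$\W_2(1,n)/n!$. Molteni~\cite{Mol10} reduced the case of general $s$ to $s=1$.
For an arbitrary base, this reduction reads (see~\cite[Section~5]{KW})
\begin{equation}\label{eq:power}
  \frac{\W_b(s,n)}{n!}=[x^m]\,Q(x)^s,\qquad
  Q(x)=\sum_{m\geq0}\frac{\W_b(1,\beta m+1)}{(\beta m+1)!}\,x^m .
\end{equation}
Later he proved that $(\W_2(1,n)/n!)^{1/n}$ converges~\cite{Mol12}. The most
precise result known to us is the following.

\begin{thm}[Krenn and Wagner~\cite{KW}]\label{thm:KW}
  The function $Q$ is meromorphic in $\mathbb{C}$. It has a unique pole
  $1/\gamma>0$ of least modulus, which is simple. There is a constant
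  $\kappa<1$ such that, for every fixed $s$,
  \begin{equation*}
    \frac{\W_b(s,n)}{n!}=P_{b,s}(m)\,\gamma^m\bigl(1+O(\kappa^m)\bigr),
  \end{equation*}
  where $P_{b,s}$ is a polynomial of degree $s-1$.
\end{thm}

To every pole $\rho$ of $Q$ we attach the polynomial $P_{\rho,s}$ defined by
\begin{equation*}
  P_{\rho,s}(m)\,\rho^{-m}=-\Res_{x=\rho}Q(x)^sx^{-m-1}.
\end{equation*}
The main term in Theorem~\ref{thm:KW} is the one that belongs to
$\rho=1/\gamma$. Our first result removes the assumption that $s$ is fixed.

\begin{thm}\label{thm:uniform}
  For every $b\geq2$, the equation $Q(x)=1$ has a least positive solution
  $\sigma=\sigma_b$, and $\sigma>1/\gamma$. For all $s\geq1$ and all $m\geq0$,
  \begin{equation}\label{eq:uniform}
    \Bigl|\frac{\W_b(s,n)}{n!}-P_{b,s}(m)\,\gamma^m\Bigr|\leq\sigma^{-m}.
  \end{equation}
  The constant $\sigma$ is optimal: for no $R>\sigma$ is the left-hand side
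  $O(R^{-m})$ uniformly in $s$. We have $1.3097<\sigma_2<1.3102$, and
  $0.85\leq b(3b-1)\sigma_b^2/(2b)!\leq1$ for $b\geq3$.
\end{thm}

Since $\W_b(s,n)/n!\geq[x^m]Q(x)$, the formula of Theorem~\ref{thm:KW}
therefore holds as $m\to\infty$ uniformly in $s\geq1$, with
$\kappa=1/(\gamma\sigma)$. For fixed $s$ one can go further by including more
poles. Krenn and Wagner list two further terms for $b=2$, found numerically. We
show that the expansion never ends, and that $O(n)$ of its terms determine
about half of the digits of $\W_b(s,n)$.

\begin{thm}\label{thm:poles}
  Let $b\geq2$ and $s\geq1$ be fixed. The function $Q$ has infinitely many
  positive poles, and the sequence $m\mapsto\W_b(s,\beta m+s)$ is not
  P-recursive. There is a constant $C$ such that, for every $m\geq1$ and a
  suitable $r\in[m^{\beta/2},2m^{\beta/2}]$,
  \begin{equation*}
    \W_b(s,n)=n!\sum_{|\rho|<r}P_{\rho,s}(m)\,\rho^{-m}+O\bigl(C^n\sqrt{n!}\bigr),
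  \end{equation*}
  and the sum has $O(m)$ terms.
\end{thm}

One would like the sum over all poles to converge to the exact value, as
Rademacher's series does for the partition function~\cite{Rad}. We prove this
for all but finitely many bases.

\begin{thm}\label{thm:exact}
  There are absolute constants $b_0$ and $C$ with the following property. For
  every $b\geq b_0$, there is a Jordan curve $\Cu$ around the origin such that,
  for all $s\geq1$, $m\geq1$ and all $\nu\in\mathbb{Z}+\frac12$ with $\nu\geq b$,
  \begin{equation}\label{eq:exact}
    \Bigl|\frac{\W_b(s,n)}{n!}
    -\sum_{\rho\text{ inside }\nu^\beta\Cu}P_{\rho,s}(m)\,\rho^{-m}\Bigr|
    \leq(C\log\nu)^s\,2^m\Bigl(\frac{e}{b\nu}\Bigr)^{\beta m}.
  \end{equation}
  In particular, if the poles are grouped according to these curves, then
  \begin{equation*}
    \W_b(s,n)=n!\sum_{\rho}P_{\rho,s}(m)\,\rho^{-m}.
  \end{equation*}
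\end{thm}

For $s=1$ and $\nu\geq\max(b,2m)$, it follows from~\eqref{eq:exact} and
Stirling's formula that $\W_b(1,n)$ is the integer nearest to $n!$ times the
finite sum. The constant $b_0$ is effective but large, and we have not computed
it. We do not know whether the exact formula holds for small bases such as
$b=2$.

Our starting point, in Section~\ref{sec:matrix}, is the transfer matrix of
Krenn and Wagner, in a normalisation that shows it to be totally nonnegative.
Theorem~\ref{thm:uniform} rests on the inequality $|Q|\leq1$ on the circle
$|x|=\sigma$. It is proved in Section~\ref{sec:uniform} for $b\geq3$, and by a
finite calculation in Section~\ref{sec:two} for $b=2$.
Section~\ref{sec:poles} derives Theorem~\ref{thm:poles} from the oscillation
theory of Gantmacher and Krein~\cite{GK}. Theorem~\ref{thm:exact} is proved in
Section~\ref{sec:exact}. Estimating the numerator and the denominator of $Q$
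separately only gives $\log|Q|=O(\nu^2)$ on curves of size $\nu^\beta$. We obtain
$|Q|=O(\log\nu)$ by means of an exponential weight, in the spirit of the complex
WKB method~\cite{Sjo}.

\section{The Transfer Matrix}\label{sec:matrix}

We first recast the recursion of~\cite[Section~2]{KW}. Put
\begin{equation*}
  A_{ij}=\frac{1}{(bi-j)!}\qquad(i\geq1,\ j\geq0),
\end{equation*}
where $1/k!=0$ for $k<0$. Up to order, a solution of
$b^{-k_1}+\dots+b^{-k_n}=1$ with $n>1$ lists the depths of the leaves of a
$b$-ary tree. It is determined by the numbers $i_1=1,i_2,\dots,i_h$ of internal
vertices on the successive levels. With $i_{h+1}=0$, the part $b^{-k}$ occurs
$bi_k-i_{k+1}$ times. Thus $m=\sum_ki_k$, and there are
$n!\prod_kA_{i_ki_{k+1}}$ orderings. Consequently
\begin{equation}\label{eq:system}
  Q=1+H_1,\qquad H_0=1,\qquad H_i=x^i\sum_{j\geq0}A_{ij}H_j\quad(i\geq1).
\end{equation}

Let $K(x)=(x^iA_{ij})_{i,j\geq1}$ act on the Hilbert space with squared norm
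$\sum_j|h_j|^2R^{2j}$, where $R\geq1$ and $R^\beta\geq2|x|$. Since
\begin{equation}\label{eq:rows}
  \sum_{j\geq0}|x|^iR^{i-j}A_{ij}\leq2^{-i}e^R,
\end{equation}
this operator is of trace class. Cramer's rule gives $Q=1+V/T$, with
\begin{equation}\label{eq:TV}
  \begin{split}
    T(x)&=\det(1-K(x))=\sum_I(-1)^{|I|}x^{\Sigma I}\det A_{I,I},\\
    V(x)&=\sum_{I\ni1}(-1)^{|I|-1}x^{\Sigma I}\det A_{I,I^*}.
  \end{split}
\end{equation}
Here $I$ runs through the finite sets of positive integers, $\Sigma I$ is the
sum of the elements of $I$, and $I^*$ arises from $I$ on replacing $1$ by $0$.
By~\eqref{eq:rows}, both $|T|$ and $|V|$ are at most $\prod_i(1+2^{-i}e^R)$. So,
as in~\cite[Section~3]{KW}, they are entire and
\begin{equation}\label{eq:order}
  |T(x)|,\ |V(x)|\leq\exp\bigl(O(1+|x|^{2/\beta})\bigr).
\end{equation}

\begin{lemma}\label{lem:minors}
  For $I=\{i_1<\dots<i_h\}$ and $J=\{j_1<\dots<j_h\}$, we have
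  $\det A_{I,J}\geq0$, with strict inequality if and only if $j_k\leq bi_k$ for
  all $k$. If $1\in I$, then $\det A_{I,I^*}\leq\det A_{I,I}$. If $I$ is cut into
  an initial segment $I_1$ and a final segment $I_2$, then
  $\det A_{I,I}\leq\det A_{I_1,I_1}\det A_{I_2,I_2}$.
\end{lemma}

\begin{proof}
  Put $\lambda_k=bi_{h+1-k}+k$ and $\mu_k=j_{h+1-k}+k$. By Aitken's formula
  \cite[Corollary~7.16.3]{Sta}, the minor vanishes unless $\mu\subseteq\lambda$.
  In that case it is the number of standard tableaux of shape $\lambda/\mu$,
  divided by $|\lambda/\mu|!$. This is the probability that independent uniform
  random numbers, placed in the cells, increase along rows and columns. Removing
  a cell, or cutting the diagram between two rows, only removes conditions.
\end{proof}

\section{Getting a Uniform Error Term}\label{sec:uniform}

Put
\begin{equation*}
  \Xi=\frac{1}{b(Q-1)}=\frac{T}{bV}.
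\end{equation*}
Note that $|Q|\leq1$ is equivalent to $\re\Xi\leq-1/(2b)$.

\begin{prop}\label{prop:circle}
  There are $c>0$ and $\sigma>0$, the latter within the bounds stated in
  Theorem~\ref{thm:uniform}, with the following properties.
  \begin{enumerate}
  \item[(i)] The only poles of $\Xi$ in $|x|\leq\sigma$ are simple poles at $0$
    and $\sigma$, and $\Xi(x)\sim-c/(1-x/\sigma)$ as $x\to\sigma$.
  \item[(ii)] We have $\re\Xi(x)\leq-1/(2b)$ for $|x|=\sigma$, $x\neq\sigma$.
  \end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
  By (i), $\sigma$ is the least positive solution of $Q=1$. Indent the circle
  $|x|=\sigma$ inwards at $\sigma$ by a small arc. On the resulting contour,
  $\Xi$ takes no value in $[0,\infty)$. By the argument principle, $\Xi$ has
  exactly one zero inside. So $1/\gamma$ lies in the disc $|x|<\sigma$ and is the
  only pole of $Q$ there. By~\eqref{eq:power}, the difference
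  in~\eqref{eq:uniform} equals
  \begin{equation*}
    e_s(m)=\frac{1}{2\pi i}\oint_{|x|=\sigma}Q(x)^sx^{-m-1}\,dx .
  \end{equation*}
  Now (ii) gives $|e_s(m)|\leq\sigma^{-m}$ for all $m\in\mathbb{Z}$.

  For $x$ slightly larger than $\sigma$, we have $Q(x)>1$ by (i), and
  $Q(x)^s=\sum_{m\in\mathbb{Z}}e_s(m)x^m$ for all $s$. If $e_s(m)=O(R^{-m})$ held
  uniformly for $s\geq1$ and $m\geq0$, with some $R>\sigma$, then we could take
  $x<R$, and this sum would remain bounded as $s\to\infty$. This is a
  contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle} for $b\geq3$]
  We write $(k)_j=k(k-1)\cdots(k-j+1)$ and
  \begin{equation*}
    X=\frac{x}{\beta!},\qquad\omega_i=\frac{x^i}{(bi)!},\qquad
    a_{ij}=(bi)_j-(b)_j,\qquad G_j=\frac{H_j}{H_1}.
  \end{equation*}
  Use the equation for $H_1$ in~\eqref{eq:system} to eliminate $H_0$ from the
  others. This gives
  \begin{equation*}
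    \Xi=\frac1X-1-\phi,\quad\phi=\frac1b\sum_{j\geq2}(b)_jG_j,\quad
    G_i=\omega_i\Bigl(b(i-1)+\frac bX+\sum_{j\geq2}a_{ij}G_j\Bigr)\quad(i\geq2).
  \end{equation*}
  Thus $\phi$ is the sum, over all nonempty words $j_1\dots j_h$ with letters
  $\geq2$, of
  \begin{equation*}
    (b)_{j_1}\,\omega_{j_1}a_{j_1j_2}\omega_{j_2}\cdots
    a_{j_{h-1}j_h}\omega_{j_h}\,(j_h-1+1/X).
  \end{equation*}
  Cutting the words at the letters $2$, we obtain
  \begin{equation*}
    \phi=\phi_0+\frac{\eta}{1-d},\qquad d=p\,(1+E_0),\qquad
    \eta=\varkappa p\,(1+E_1)\Bigl(1+E_2+\frac{1+E_3}{X}\Bigr),
  \end{equation*}
  where $p=a_{22}\omega_2=b(3b-1)x^2/(2b)!$ and $\varkappa=\beta/(3b-1)$. The
  series $\phi_0$ comes from the words without a $2$. The series $E_0$, $E_1$
  and $E_2,E_3$ come from the nonempty subwords between two consecutive $2$'s,
  before the first $2$ and after the last $2$, respectively. All have
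  nonnegative coefficients.

  \medskip\noindent\emph{Majorants.}
  We have $a_{ij}=b!\,(bi)!\det A_{\{1,i\},\{0,j\}}$. By Sylvester's identity and
  Lemma~\ref{lem:minors}, all $2\times2$ minors of $(a_{ij})_{i\geq2,j\geq1}$ are
  nonnegative. Sorting by transpositions, we get
  \begin{equation*}
    a_{3j_1}a_{j_1j_2}\cdots a_{j_h3}\leq a_{33}\,a_{j_1j_1}\cdots a_{j_hj_h}.
  \end{equation*}
  For $j\geq3$, the same minors give $a_{2j}/a_{23}\leq a_{3j}/a_{33}$, and they
  show that $a_{j2}/a_{32}$ and $(j-1)/2=a_{j1}/a_{31}$ are at most
  $a_{j3}/a_{33}$. Also $(b)_j/(b)_3\leq a_{3j}/a_{33}$, because $(3b)_j/(b)_j$
  increases for $j\leq b$. Write $\preceq$ for coefficientwise domination, and put
  $\Delta=\sum_{j\geq3}a_{jj}\omega_j$ and $E=\Delta/(1-\Delta)$. Summing over all
  words with letters $\geq3$, we find
  \begin{equation*}
    E_0\preceq\frac{a_{23}a_{32}}{a_{22}a_{33}}E,\quad
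    E_1\preceq\frac{(b-2)a_{32}}{a_{33}}E,\quad
    E_2,E_3\preceq\frac{2a_{23}}{a_{33}}E,\quad
    \phi_0\preceq\frac{(b)_3}{a_{33}}\Bigl(2+\frac1X\Bigr)E.
  \end{equation*}
  Here $a_{23}=b\beta(7b-2)$, $a_{32}=b(8b-2)$ and $a_{33}=b(26b^2-24b+4)$. The
  first three fractions are at most $1$, and for $b=3$ they are at most $0.63$,
  $0.133$ and $0.458$. The fourth is at most $1/26$. Hence the three series
  $E_0$, $(1+E_1)(1+E_2)-1$ and $(1+E_1)(1+E_3)-1$ are dominated by
  \begin{equation*}
    E^*=0.63E+0.1E^2\quad(b=3),\qquad E^*=2E+E^2\quad(b\geq4).
  \end{equation*}

  For $b=3$, let $x_0=\sqrt{27}$, so that $p(x_0)=0.9$. At $x_0$ we have
  $\Delta<0.212$ and $x\Delta'<0.656$, hence $E<0.27$ and $xE'<1.06$. The terms
  of degree $2$ and $5$ already give $d(x_0)>1$.

  For $b\geq4$, define $x_0>0$ by $p(x_0)=1$, so that again $d(x_0)>1$. Then
  $x_0^2\leq\frac43(2\beta)!$ and $a_{jj}\omega_j\leq x_0^j/(\beta j)!$. The
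  quotient $(2\beta)!^{j/2}/(\beta j)!$ decreases with $\beta$ for $j\geq3$.
  Taking $\beta=3$, we get $\Delta<0.084$ and $x\Delta'<0.254$ at $x_0$, hence
  $E<0.092$ and $xE'<0.303$.

  In both cases all our series converge at $x_0$, and
  \begin{equation}\label{eq:Estar}
    E^*\leq0.2,\qquad x(E^*)'\leq0.73\qquad(0\leq x\leq x_0).
  \end{equation}
  Let $\sigma\in(0,x_0)$ be the solution of $d=1$. As $d$ contains the powers
  $x^2$ and $x^5$, there is no other solution with $|x|\leq\sigma$. This proves
  (i). Put $p_0=p(\sigma)$ and $X_0=\sigma/\beta!$. From $p_0(1+E_0(\sigma))=1$
  we get $0.85\leq p_0\leq0.9$ for $b=3$ and $0.91\leq p_0\leq1$ for $b\geq4$.
  Therefore
  \begin{equation}\label{eq:cases}
    1/X_0\leq0.4,\quad\varkappa p_0\leq0.225\quad(b=3);\qquad
    1/X_0\leq0.21,\quad\varkappa p_0\leq1/3\quad(b\geq4).
  \end{equation}

  \medskip\noindent\emph{The real part.}
  Let $x=\sigma\zeta$ with $\zeta=e^{i\theta}\neq1$. Then $|\phi_0|\leq0.025$.
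  We can write
  \begin{equation*}
    \tilde\eta:=\eta-\varkappa d
    =\varkappa p_0\bigl(\zeta/X_0+\zeta^2F_1+\zeta F_2/X_0\bigr),
  \end{equation*}
  where $F_1$ and $F_2$ are series in $x$ with real coefficients whose absolute
  values are dominated by those of $E^*$. By~\eqref{eq:Estar} and the inequality
  $|\sin j\theta|\leq j|\sin\theta|$,
  \begin{equation*}
    |\im\tilde\eta|\leq1.91\,\varkappa p_0|\sin\theta|,\qquad
    \varkappa+\re\tilde\eta\geq g\varkappa,
  \end{equation*}
  with $g=0.72$ if $\cos\theta\geq0$ and $g=0.32$ otherwise. Put $Y=1/(1-d)$.
  Since $\re(1-d)\geq2p_0\sin^2\theta$, we have
  $\re Y\geq2p_0|Y|^2\sin^2\theta$. It follows that
  \begin{align*}
    \re(\eta Y)&=-\varkappa+(\varkappa+\re\tilde\eta)\re Y-\im\tilde\eta\,\im Y\\
    &\geq-\varkappa+g\varkappa\re Y-1.91\,\varkappa\sqrt{\tfrac12p_0\re Y}
    \geq-\varkappa-\frac{1.91^2\varkappa p_0}{8g}.
  \end{align*}
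  Finally, $\varkappa+1/(2b)\leq5/12$ for $b\geq3$, and so
  \begin{equation*}
    \re\Xi+\frac1{2b}\leq-\frac7{12}+0.025+
    \begin{cases}
      1/X_0+0.64\,\varkappa p_0&\text{if }\cos\theta\geq0,\\
      1.43\,\varkappa p_0&\text{if }\cos\theta<0.
    \end{cases}
  \end{equation*}
  By~\eqref{eq:cases}, this is negative.
\end{proof}

\section{Numerical Calculations for the Binary Case}\label{sec:two}

For $b=2$, the majorants above are too weak, and we work with the series
$T=\sum t_nx^n$ and $V=\sum v_nx^n$ directly. Their first coefficients, which are
finite sums by~\eqref{eq:TV}, are listed in Table~\ref{tab:coeff}.

\begin{table}[htbp]
  \centering
  $\begin{array}{rrr|rrr}
    n&n!\,t_n&(n+1)!\,v_n&n&n!\,t_n&(n+1)!\,v_n\\\hline
    0&1&0&9&-599&3165\\
    1&-1&1&10&-1373&2332\\
    2&-1&0&11&-1431&-25773\\
    3&1&-5&12&7379&-205842\\
    4&3&-10&13&69289&-1085175\\
    5&9&-15&14&411395&-4799040\\
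    6&3&56&15&1778793&-15721857\\
    7&-23&295&16&5986611&-27567982\\
    8&-141&1098&&&\\\hline
  \end{array}$
  \medskip
  \caption{The coefficients of $T$ and $V$ for $b=2$.}\label{tab:coeff}
\end{table}

To bound the other coefficients, apply Lemma~\ref{lem:minors}, cutting $I$ into
$I\cap\{1,2,3,4\}$ and singletons. It shows that $|t_n|$ and $|v_n|$ are at most
the coefficient $\bar t_n$ of $x^n$ in
\begin{equation*}
  \Bigl(1+x+\tfrac{x^2}2+\tfrac{x^3}2+\tfrac{5x^4}{24}+\tfrac{x^5}{12}
  +\tfrac{x^6}{24}+\tfrac{13x^7}{840}+\tfrac{x^8}{360}+\tfrac{x^9}{2160}
  +\tfrac{x^{10}}{4725}\Bigr)\prod_{i\geq5}\Bigl(1+\frac{x^i}{i!}\Bigr).
\end{equation*}
For this explicit product one finds
\begin{equation}\label{eq:tail}
  \sum_{n\geq17}n^2\,\bar t_n\,1.311^n<0.05 .
\end{equation}
(The terms with $n=17,\dots,21$ are about $0.0237$, $0.0134$, $0.0055$, $0.0020$
and $0.0010$, and the others add up to less than $0.001$.)

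\begin{proof}[Proof of Proposition~\ref{prop:circle} for $b=2$]
  Put $S=2V/x$, so that $\Xi=T/(xS)$. The tabulated part of $S$ is greater than
  $3\cdot10^{-4}$ at $1.3097$ and less than $-3\cdot10^{-4}$ at $1.3102$.
  By~\eqref{eq:tail}, the rest is smaller than $2.7\cdot10^{-4}$ in modulus. So
  $S$ has a zero $\sigma$ between these two points. Put $x=\sigma\zeta$, and
  define the number $c$ and entire functions $S_1(\zeta)$, $T_1(\zeta)$ by
  \begin{equation*}
    S=(1-\zeta)S_1,\qquad T/\sigma=-cS_1+(1-\zeta)T_1 .
  \end{equation*}
  The table and~\eqref{eq:tail} give $|S_1(1)-1.801|<0.005$ and
  $c=-T(\sigma)/(\sigma S_1(1))\in(0.084,0.085)$. We have
  \begin{equation}\label{eq:Xi2}
    \Xi=-\frac{c}{\zeta(1-\zeta)}+\frac{T_1}{\zeta S_1},
  \end{equation}
  and the coefficients of $S_1$ and $T_1$ are the tail sums
  \begin{equation*}
    [\zeta^k]S_1=-\sum_{n>k}2v_{n+1}\sigma^n,\qquad
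    [\zeta^k]T_1=-\sum_{n>k}\bigl(t_n\sigma^{n-1}+c\,[\zeta^n]S_1\bigr).
  \end{equation*}
  Let $S^\circ$ and $T^\circ$ be the polynomials obtained from these formulae by
  using only the tabulated coefficients, with $1.31$ in place of $\sigma$ and
  $0.0845$ in place of $c$. Their coefficients begin, approximately, with
  \begin{align*}
    S^\circ&:\ 1.000,\ 1.000,\ 0.285,\ -0.090,\ -0.212,\ -0.127,\ -0.053,\
      -0.013,\ 0.003,\ 0.004,\ 0.002,\\
    T^\circ&:\ 0.848,\ -0.068,\ -0.699,\ -0.420,\ -0.157,\ 0.053,\ 0.065,\
      0.041,\ 0.018,\ 0.004,\ 0.000 .
  \end{align*}
  Let $\|\cdot\|$ be the sum of the absolute values of the coefficients. In this
  norm, a tail sum multiplies an error in the $n$th coefficient by $n$. The
  omitted terms~\eqref{eq:tail} and the change in $\sigma$ contribute less than
  $0.0046$ and $0.004$ to $\|S_1-S^\circ\|$. They contribute less than $0.0023$
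  and $0.004$ to $\|T_1-T^\circ\|$, where the changes in $c$ and $S_1$ add less
  than $0.002$ and $0.004$. Hence $\|S_1-S^\circ\|<0.009$ and
  $\|T_1-T^\circ\|<0.013$. Now let
  \begin{align*}
    S_2&=1+0.25\zeta+0.1\zeta^2-0.165\zeta^3-0.09\zeta^4-0.06\zeta^5-0.01\zeta^6,\\
    L&=0.848-0.915\zeta-0.025\zeta^2-0.055\zeta^3-0.017\zeta^5 .
  \end{align*}
  Multiplying out gives $\|S^\circ-(1+\frac34\zeta)S_2\|<0.024$ and
  $\|T^\circ-LS^\circ\|<0.032$. Therefore
  \begin{equation}\label{eq:certificate}
    \|S_1-(1+\tfrac34\zeta)S_2\|<0.033,\qquad\|T_1-LS_1\|<0.065 .
  \end{equation}

  Let $\zeta=e^{i\theta}$ and $t=\cos\theta$. Then
  $\re S_2\geq0.575+0.25t+0.2t^2>0.49$, and so $\re S_2>0.49$ in the whole unit
  disc. By~\eqref{eq:certificate}, $S_1$ has no zero in the closed disc, which
  proves (i). On the circle, \eqref{eq:certificate} yields the two estimates
  \begin{equation}\label{eq:S1}
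    |S_1|\geq0.49(1+0.75t)-0.033,\qquad
    \re S_1\geq0.185+t+0.575t^2\geq1.76-2.15(1-t).
  \end{equation}
  The real part of $1/(\zeta(1-\zeta))$ is $t+\frac12$. So~\eqref{eq:Xi2}
  and~\eqref{eq:certificate} give $\re\Xi+\frac14\leq0.065/|S_1|-\mu$, where
  \begin{equation*}
    \mu=0.665+c\,(t+\tfrac12)-0.823t+0.055\cos2\theta+0.017\cos4\theta .
  \end{equation*}
  For $t\leq\frac12$, we use $\mu\geq0.63-0.74t$ and the first estimate
  in~\eqref{eq:S1}. For $t\geq\frac12$, we use the second estimate and
  $\mu\geq0.04+0.247(1-t)$, which follows from $\cos j\theta\geq1-j^2(1-t)$. In
  each case, the resulting lower bound for $\mu|S_1|$ is concave in $t$ and
  exceeds $0.07$ at both ends of the interval. This proves (ii).
\end{proof}

\section{Analyzing the Poles}\label{sec:poles}

The argument of this section follows Gantmacher and Krein~\cite{GK}. We use two
classical facts. First, let a compact operator on $\ell^2$ have a nonnegative
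irreducible matrix with positive diagonal. Then its spectral radius is an
algebraically simple eigenvalue, larger than all others in modulus, with
strictly positive left and right eigenvectors~\cite[Chapter~V]{Sch}. Second, the
eigenvalues of a finite matrix with nonnegative minors interlace with those of
the matrix obtained by deleting its last row and column~\cite[Chapter~5]{Pin}.

\begin{lemma}\label{lem:GK}
  For $x>0$, the nonzero eigenvalues of $K(x)$ are simple and form a sequence
  $\lambda_1>\lambda_2>\dots>0$. The right and left eigenvectors $h^k$ and
  $\ell^k$ satisfy $h^k_1\neq0$ and $\sum_i\ell^k_ix^iA_{i0}\neq0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:minors}, the $k$th exterior power of $K(x)$ has a nonnegative
  matrix with positive diagonal. This matrix is irreducible, since we can pass
  from $I$ to $bI$, and from $I$ to every set that is termwise at most $I$. The
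  first fact, applied for all $k$, proves the statement on the eigenvalues. It
  also shows that $h^1,\dots,h^k$ is a Chebyshev system: the determinants
  $\det(h^a_{i_t})_{a,t\leq k}$ with $i_1<\dots<i_k$ are nonzero and of one sign.
  The same holds for $\ell^1,\dots,\ell^k$.

  Suppose that $h^k$ has exactly $r<k-1$ changes of sign, zeros being ignored.
  Let $i_1<\dots<i_r$ be the positions of the last nonzero entries before these
  changes. The sequence
  $g_i=\det(\ell^a_i,\ell^a_{i_1},\dots,\ell^a_{i_r})_{a\leq r+1}$ vanishes
  exactly at these positions and changes sign there. So $\sum_ig_ih^k_i\neq0$,
  although $\ell^a$ annihilates $h^k$ for $a<k$. Hence $h^k$ has nonzero entries
  of alternating signs at some positions $i_1<\dots<i_k$.

  If $h^k_1=0$, put $i_0=1<i_1$. Expanding a determinant with a repeated column
  gives $\sum_{t=0}^k(-1)^tM_th^k_{i_t}=0$, where the $M_t$ are minors of the
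  Chebyshev system. This is impossible, as the terms with $t\geq1$ are nonzero
  and of one sign.

  Finally, put $\ell^a_0=\lambda_a^{-1}\sum_i\ell^a_ix^iA_{i0}$. By the
  Cauchy--Binet formula and Lemma~\ref{lem:minors}, the extended sequences still
  form a Chebyshev system. The same argument, with left and right interchanged
  and $i_0=0$, shows that $\ell^k_0\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
  The eigenvalue $\lambda_k(x)$ is continuous and tends to $0$ as $x\to0$. The
  leading principal submatrices of $K(x)$ converge to $K(x)$ in norm. By
  interlacing, $\lambda_k(x)$ is thus at least the smallest eigenvalue of the
  $k\times k$ submatrix. The inverse of that submatrix has norm $O(1/x)$ as
  $x\to\infty$, so $\lambda_k(x)\to\infty$. Hence $\lambda_k(x_k)=1$ for some
  $x_k>0$, and these points are distinct. At $x=x_k$ we have $T=0$, whereas
  \begin{equation*}
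    V=\prod_{a\neq k}(1-\lambda_a)\cdot
    \frac{h^k_1\sum_i\ell^k_ix^iA_{i0}}{\sum_i\ell^k_ih^k_i}\neq0
  \end{equation*}
  by Lemma~\ref{lem:GK}. So every $x_k$ is a pole of $Q$. A function with
  infinitely many poles is not D-finite. Since P-recursive sequences are closed
  under products~\cite[Section~6.4]{Sta}, equation~\eqref{eq:power} shows that
  $\W_b(s,\beta m+s)$ is not P-recursive.

  Let $R=m^{\beta/2}$. By~\eqref{eq:order} and Jensen's formula, $T$ has $O(m)$
  zeros in $|x|\leq2R$. The minimum modulus theorem~\cite[Chapter~I]{Lev} gives a
  radius $r\in[R,2R]$ on which $\log|T|\geq-O(\log\max_{|x|=4eR}|T|)$. Thus
  $|Q|\leq e^{O(m)}$ on $|x|=r$. By the residue theorem, the error is at most
  $n!\,e^{O(m)}m^{-\beta m/2}=O(C^n\sqrt{n!})$.
\end{proof}

\section{The Exact Formula}\label{sec:exact}

In this section $b$ is sufficiently large, and $C$ and all implied constants are
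absolute. We put $\delta=e^{-\beta/20}$ and
$\An(a,a')=\{z:e^{a\beta}\leq|z|\leq e^{a'\beta}\}$. By~\eqref{eq:power} and the
residue theorem, Theorem~\ref{thm:exact} is a consequence of the following bound.

\begin{prop}\label{prop:bound}
  There is a Jordan curve $\Cu$ around the origin, with
  $|x|=(b/e)^\beta(1+O(\delta))$ on $\Cu$ and $\int_\Cu|dx/x|=O(1)$, such that
  $|Q|\leq C\log\nu$ on $\nu^\beta\Cu$ for all $\nu\in\mathbb{Z}+\frac12$ with
  $\nu\geq b$.
\end{prop}

\subsection*{A functional equation}

Suppose that $T(x)\neq0$, and let $(\ell_j)_{j\geq1}$ be the first row of
$(1-K(x))^{-1}$. This sequence grows at most exponentially, so the functions
\begin{equation*}
  \Psi(w)=\sum_{j\geq1}\frac{\ell_jw^j}{b^jj!},\qquad
  \psi(v)=-Q(x)+\sum_{j\geq1}\frac{\ell_jx^jv^j}{(bj)!}
\end{equation*}
are entire. The sum $\sum_i\ell_ix^iA_{ij}$ equals $Q-1$ for $j=0$, $\ell_1-1$ for
$j=1$, and $\ell_j$ for $j\geq2$. Since $z^{bi}/(bi)!=\sum_jA_{ij}(z-1)^j/j!$, we
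obtain
\begin{equation}\label{eq:functional}
  \psi(z^b)=\Psi\bigl(b(z-1)\bigr)-z .
\end{equation}
The coefficients of the two functions are related by $\psi_j=D_j\Psi_j$ for
$j\geq1$, where $D_j=(bx)^jj!/(bj)!$. We write $x=(b\nu/e)^\beta\xi$ with
$\frac12<|\xi|<2$, and $q=e^{-\beta}\xi$. Then
\begin{equation}\label{eq:D}
  D_j=q^j\,\frac{j!\,\nu^{-j}}{(bj)!\,(b\nu)^{-bj}},\qquad
  |D_j|\asymp b^{-1/2}|\xi|^j(\nu/j)^{\beta j},
\end{equation}
the latter by Stirling's formula.

So $\psi$ and $\Psi$ are linked in two ways: by a change of variable and by a
coefficient multiplier. We shall construct a weight $|\Theta|^\nu$ that both links
respect. As $\nu$ is not an integer, no analytic function can be of this size
throughout a wide annulus, and this will give the bound.

\subsection*{The weight}

Let $\mathcal{B}$ be the Banach space of bounded analytic functions on the annulus
$e^{-0.9\beta}<|u|<e^{0.9\beta}$ whose constant Laurent coefficient is zero. For
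$f\in\mathcal{B}$ with $\|f\|\leq1$, put $\Theta(u)=ue^{f(u)}$. We express $\Theta$
in the coordinates $w$ and $v$, given by $u=(1+w/b)^b-1$ and $u=v-1$:
\begin{equation*}
  \Theta=\Theta_0(w)=we^{f_0(w)}\ \text{ on }\An(-0.85,-0.05),\qquad
  \Theta=\Theta_\infty(v)=ve^{f_\infty(v)}\ \text{ on }\An(0.05,0.85).
\end{equation*}
By Cauchy's estimates, $f_0$, $f_\infty$ and their first two derivatives with
respect to $\log w$ and $\log v$ are $O(\delta)$ on these annuli. Put
\begin{equation*}
  I(w)=1+wf_0'(w),\quad J(v)=1+vf_\infty'(v),\quad
  F(w)=wI(w)^\beta/q,\quad F^*(v)=qvJ(v)^{-\beta}.
\end{equation*}
In logarithmic coordinates, $F$ and $F^*$ are translations up to a $C^1$-error
$O(\beta\delta)$. Thus they are injective, and their images contain
$\An(0.16,0.94)$ and $\An(-0.94,-0.16)$, respectively.

\begin{lemma}\label{lem:weight}
  There are a function $f\in\mathcal{B}$ and a number $\mu$, both $O(\delta)$ and
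  holomorphic in $\xi$, such that for $w\in\An(-0.83,-0.17)$ and $v=F(w)$,
  \begin{equation}\label{eq:invariance}
    J(v)=I(w),\qquad\Theta_0(w)\,e^{\beta I(w)}=\xi e^\mu\,\Theta_\infty(v).
  \end{equation}
\end{lemma}

\begin{proof}
  Let $\Lambda(y)=y-1-\log y$. For $\|f\|<1$, define $g$ on $\An(0.16,0.94)$ and
  $h$ on $\An(-0.94,-0.16)$ by
  \begin{equation*}
    g(F(w))=f_0(w)+\beta\Lambda(I(w)),\qquad
    h(F^*(v))=f_\infty(v)-\beta\Lambda(J(v)).
  \end{equation*}
  Both functions are $O(\delta)$, and differentiation gives
  \begin{equation}\label{eq:derivatives}
    vg'(v)=I(F^{-1}(v))-1,\qquad wh'(w)=J(F^{*-1}(w))-1 .
  \end{equation}
  Expand $g$ and $h$ into Laurent series in $u$. Let $\mathcal{T}f$ consist of the
  positive powers of $g$ and the negative powers of $h$. Cauchy's estimates on
  the circles $|u|=e^{\pm0.93\beta}$ show that $\mathcal{T}f\in\mathcal{B}$ and
  $\|\mathcal{T}f\|=O(\delta)$. The map $\mathcal{T}$ is holomorphic in $(f,\xi)$.
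  By Cauchy's estimate again, it is a contraction of the ball $\|f\|\leq\frac12$.
  Its fixed point $f$ is $O(\delta)$ and holomorphic in $\xi$.

  The difference $f_\infty-f=\log(1-1/v)$ contains no positive powers of $u$, and
  $f_0-f=\log(u/w)$ contains no negative powers. So for the fixed point,
  $g-f_\infty$ continues analytically outwards to $v=\infty$, and $h-f_0$ continues
  analytically inwards to $w=0$. For $w\in\An(-0.83,-0.17)$, put $v=F(w)$ and
  $v^*=F^{*-1}(w)$. By~\eqref{eq:derivatives},
  \begin{equation*}
    e_1(w):=I(w)-J(v)=v\,(g-f_\infty)'(v),\qquad
    e_2(w):=J(v^*)-I(w)=w\,(h-f_0)'(w).
  \end{equation*}
  We have $\log(v^*/v)=\beta\log(J(v^*)/I(w))=O(\beta|e_2|)$. Therefore
  $e_1+e_2=J(v^*)-J(v)=O(\beta\delta|e_2|)$, and
  $\frac12|e_2|\leq|e_1|\leq2|e_2|$. Let $\|\cdot\|_a$ be the maximum modulus on
  $|w|=e^{-a\beta}$. The maximum principle in the exterior for $e_1$, and
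  Schwarz's lemma for $e_2$, yield
  \begin{equation*}
    \|e_2\|_{0.4}\leq2\|e_1\|_{0.4}\leq2\|e_1\|_{0.6}\leq4\|e_2\|_{0.6}
    \leq4e^{-0.2\beta}\|e_2\|_{0.4}.
  \end{equation*}
  Hence $e_1=e_2=0$, which is the first identity in~\eqref{eq:invariance}.
  Moreover, $g-f_\infty$ is a constant $\mu=O(\delta)$. Since
  $w/v=e^{-\beta}\xi I(w)^{-\beta}$, this is the second identity.
\end{proof}

As $\mu=O(\delta)$, the equation $|\xi e^{\mu(\xi)}|=1$ defines a Jordan curve that
is $O(\delta)$-close to the unit circle in the $C^1$ sense. Let $\Cu$ be this curve
multiplied by $(b/e)^\beta$. From now on $x\in\nu^\beta\Cu$, so that
$|\xi e^\mu|=1$, and we put $\epsilon=10^{-3}$.

\begin{lemma}\label{lem:transfer}
  Let $\Phi(w)=\sum\Phi_jw^j$ and $\varphi(v)=\sum D_j\Phi_jv^j$, where both sums
  are restricted to $|j-\nu|\leq\epsilon\nu$.
  \begin{enumerate}
  \item[(a)] If $|\Phi|\leq|\Theta_0|^\nu$ on $\An(-0.25,-0.15)$, then
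    $|\varphi|\leq Cb\,|\Theta_\infty|^\nu$ on $\An(0.79,0.81)$.
  \item[(b)] If $|\varphi|\leq|\Theta_\infty|^\nu$ on $\An(0.15,0.25)$, then
    $|\Phi|\leq Cb\,|\Theta_0|^\nu$ on $\An(-0.81,-0.79)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $v=F(w)$, with $v$ in case (a), or $w$ in case (b), the point at which we
  want the bound. Put $I=I(w)=J(v)$. We treat both cases at once by setting
  \begin{equation*}
    (k,l,U,z,\Theta_*)=(1,b,\Phi,w,\Theta_0)\ \text{ in (a)},\qquad
    (k,l,U,z,\Theta_*)=(b,1,\varphi,v,\Theta_\infty)\ \text{ in (b)}.
  \end{equation*}
  Since $\re I>0$, we have
  \begin{equation*}
    \frac{(kj)!}{(k\nu)^{kj}}=k\nu I\int_{-\infty}^{\infty}
      e^{-k\nu Ie^t}(Ie^t)^{kj}e^t\,dt,\qquad
    \frac{(l\nu)^{lj}}{(lj)!}=\frac1{2\pi}\int_{-\pi}^{\pi}
      e^{l\nu Ie^{i\theta}}(Ie^{i\theta})^{-lj}\,d\theta .
  \end{equation*}
  Put $\tau=kt-il\theta$. By~\eqref{eq:D}, the value to be estimated, $\varphi(v)$
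  or $\Phi(w)$, equals
  \begin{equation}\label{eq:integral}
    \frac{k\nu I}{2\pi}\int_{-\infty}^\infty\int_{-\pi}^\pi
    e^{\nu I(le^{i\theta}-ke^t)}\,U(ze^\tau)\,e^t\,d\theta\,dt .
  \end{equation}
  Let $\omega(t)=\min(|t|,t^2)$. We claim that
  \begin{equation}\label{eq:claim}
    \frac1\nu\log|U(ze^\tau)|\leq\log|\Theta_*(z)|+\re(I\tau)
    +C\delta\min(|\tau|,|\tau|^2)+0.05\,k\,\omega(t).
  \end{equation}
  If $|kt|\leq0.03\beta$, then $ze^\tau$ lies in the annulus of the hypothesis,
  and~\eqref{eq:claim} follows from Taylor's formula for $\log\Theta_*(ze^\tau)$.
  Otherwise, we apply the maximum principle to the polynomial $U$, starting from
  one of the circles of radius $|z|e^{\pm0.03\beta}$. As the exponents of $U$ lie
  within $\epsilon\nu$ of $\nu$, the left-hand side is at most
  $\log|z|+kt+\epsilon k|t|+C\delta$. In this case $|\tau|\geq1$ and
  $|t|\geq0.02$, so $\epsilon|t|\leq0.05\,\omega(t)$, and~\eqref{eq:claim} follows
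  again.

  Now $\min(|\tau|,|\tau|^2)\leq Cb^2(\omega(t)+\theta^2)$, and
  \begin{equation*}
    le^{i\theta}-ke^t+\tau=(l-k)+l(e^{i\theta}-1-i\theta)-k(e^t-1-t).
  \end{equation*}
  We have $e^t-1-t\geq\omega(t)/3$ and, since $I=1+O(\delta)$,
  $\re\bigl(I(e^{i\theta}-1-i\theta)\bigr)\leq-\theta^2/5$. As $b^2\delta$ is small,
  the integrand in~\eqref{eq:integral} is bounded by
  \begin{equation*}
    \bigl|\Theta_*(z)\,e^{(l-k)I}\bigr|^\nu
    \exp\Bigl(t-\frac\nu6\bigl(\omega(t)+\theta^2\bigr)\Bigr).
  \end{equation*}
  The second factor has integral $O(1/\nu)$. By~\eqref{eq:invariance}, the first
  equals $|\Theta_\infty(v)|^\nu$ in case (a) and $|\Theta_0(w)|^\nu$ in case (b).
\end{proof}

\subsection*{The estimate}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
  It suffices to consider points $x$ with $T(x)\neq0$, since they are dense in the
  curve. Multiply $\Theta$ by a constant $1+O(\delta)$ so that $|\Theta|=1$ at
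  $u=-1$, that is, at $v=0$. This does not affect Lemma~\ref{lem:transfer}. The
  function $\Theta$ is a conformal coordinate on $\An(-0.85,0.85)$. Let $\Omega$ be
  the interior of the Jordan curve $|\Theta|=1$ in the $v$-plane. It contains $1$
  and has $0$ on its boundary. So $z=v^{1/b}$, with $z(1)=1$, and $w=b(z-1)$ are
  analytic on $\Omega$. There we have $|v|\leq3$, $|z|\leq2$ and $|w|\leq3b$.

  Split $\psi=\psi^-+\psi^0+\psi^+$ and $\Psi=\Psi^-+\Psi^0+\Psi^+$ according to
  whether the exponent is below, in or above the range $|j-\nu|\leq\epsilon\nu$.
  Put $U_\infty=\psi^-+\psi^0$ and $U_0=\Psi^0+\Psi^+$. By~\eqref{eq:functional},
  \begin{equation}\label{eq:jump}
    U_\infty(v)-U_0(w)=\Psi^-(w)-\psi^+(v)-z\qquad\text{on }\Omega .
  \end{equation}
  Let $B$ be the supremum of the modulus of~\eqref{eq:jump} over $\Omega$. Let $M$
  be the least number such that
  \begin{equation*}
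    |U_\infty|\leq M|\Theta|^\nu\ \text{ for }2\leq|\Theta|\leq e^{0.3\beta},\qquad
    |U_0|\leq M|\Theta|^\nu\ \text{ for }e^{-0.3\beta}\leq|\Theta|\leq\tfrac12 .
  \end{equation*}
  Both $B$ and $M$ are finite.

  \medskip\noindent\emph{Step 1: extending the bounds.}
  Cauchy's estimates on $|v|=4$ and $|w|=\frac14$ give
  \begin{equation}\label{eq:crude}
    |\psi_j|\leq6^\nu M\quad(j\leq(1+\epsilon)\nu),\qquad
    |\Psi_j|\leq4^jM\quad(j\geq(1-\epsilon)\nu).
  \end{equation}
  As $b$ is large, it follows that $|\psi^-|\leq M|\Theta|^\nu$ for
  $v\in\An(0.1,0.85)$, and $|\Psi^+|\leq M|\Theta|^\nu$ for
  $w\in\An(-0.85,-0.1)$. So $\psi^0$ and $\Psi^0$ satisfy the hypotheses of
  Lemma~\ref{lem:transfer}, up to the factor $2M$. We conclude that
  \begin{equation}\label{eq:far}
    |U_\infty|\leq CbM|\Theta|^\nu\ \text{ on }|\Theta|=e^{0.8\beta},\qquad
    |U_0|\leq CbM|\Theta|^\nu\ \text{ on }|\Theta|=e^{-0.8\beta}.
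  \end{equation}

  \medskip\noindent\emph{Step 2: Cauchy's formula.}
  Since $\nu+\frac12$ is an integer, $k_\infty=U_\infty\Theta^{-\nu-1/2}$ and
  $k_0=U_0\Theta^{-\nu-1/2}$ are single-valued functions of $\Theta$. Let
  $r=1-1/\nu$ and $\vartheta\in\An(-0.3,0.3)$. The expression
  \begin{equation*}
    \frac1{2\pi i}\biggl(
    \oint_{|\Theta|=e^{0.8\beta}}\frac{k_\infty\,d\Theta}{\Theta-\vartheta}
    -\oint_{|\Theta|=e^{-0.8\beta}}\frac{k_0\,d\Theta}{\Theta-\vartheta}
    -\oint_{|\Theta|=r}\frac{(k_\infty-k_0)\,d\Theta}{\Theta-\vartheta}\biggr)
  \end{equation*}
  equals $k_\infty(\vartheta)$ if $|\vartheta|>r$, and $k_0(\vartheta)$ if
  $|\vartheta|<r$. Multiply it by $|\vartheta|^{1/2}$. By~\eqref{eq:far}, the first
  two integrals then contribute at most
  \begin{equation*}
    CbMe^{-0.4\beta}\bigl(|\vartheta|^{1/2}+|\vartheta|^{-1/2}\bigr)
    \leq2CbMe^{-0.25\beta}\leq M/2 .
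  \end{equation*}
  On the third circle, $|k_\infty-k_0|\leq CB$. Its contribution is $O(B)$ if
  $|\vartheta|\leq\frac12$ or $|\vartheta|\geq2$, and it is $O(B\log\nu)$ whenever
  $|\vartheta|\geq1$. Hence $M\leq M/2+CB$, so that
  \begin{equation}\label{eq:MB}
    M\leq CB,\qquad
    |U_\infty|\leq CB\log\nu\,|\Theta|^\nu\quad\text{for }1\leq|\Theta|\leq e^{0.3\beta}.
  \end{equation}

  \medskip\noindent\emph{Step 3: bounding $B$.}
  By the maximum principle, $|U_\infty|\leq CB\log\nu$ on $\Omega$. For $|v|\leq1$
  outside $\Omega$, our normalisation gives
  $|\Theta|\leq(1+|v|)e^{C\delta|v|}\leq e^{2|v|}$. Thus
  $|U_\infty(v)|\leq CB\log\nu\,e^{2\nu|v|}$ for all $|v|\leq1$. Taking $v=0$, and
  using Cauchy's estimate on $|v|=j/\nu$, we obtain
  \begin{equation}\label{eq:fine}
    |Q(x)|=|\psi_0|\leq CB\log\nu,\qquad
    |\psi_j|\leq CB\log\nu\,(e^2\nu/j)^j\quad(1\leq j\leq\nu).
  \end{equation}
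  For large $b$, we have $6e^2b(1-\epsilon)^{\beta-2}\leq\frac12$ and
  $24(1+\epsilon)^{-\beta}\leq\frac12$. Recall that $\Psi_0=0$. From~\eqref{eq:D},
  \eqref{eq:crude}, \eqref{eq:MB} and~\eqref{eq:fine} we get, on $\Omega$,
  \begin{align*}
    |\Psi^-|&\leq CB\sqrt b\,\log\nu\sum_{1\leq j<(1-\epsilon)\nu}
      \bigl(6e^2b\,(j/\nu)^{\beta-1}\bigr)^j\leq CB\,\frac{\sqrt b\,\log\nu}{\nu},\\
    |\psi^+|&\leq CM\sum_{j>(1+\epsilon)\nu}\bigl(24(1+\epsilon)^{-\beta}\bigr)^j
      \leq CB\,2^{-\nu}.
  \end{align*}
  Since $\nu\geq b$ and $b$ is large, equation~\eqref{eq:jump} now gives
  $B\leq2+B/2$. So $B\leq4$, and~\eqref{eq:fine} shows that
  $|Q(x)|\leq C\log\nu$.
\end{proof}

\end{document}
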